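\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\zs}{0^{\sharp}}
\newcommand{\los}{L[0^{\sharp}]}
\newcommand{\On}{\mathrm{On}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}

\begin{document}

\title[Inner models without weakly compact cardinals]
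{$0^{\sharp}$, Subtlety and Inner Models without Weakly Compact Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that $\zs$ exists, we show that some inner model has no weakly
compact cardinal if and only if there is no subtle cardinal and the class of
ordinals is not subtle. The model can be chosen so that each of its sets is
set generic over $L$. This gives the exact answer to a question of Leshem on
the inner models of $\los$. More generally, we determine all the patterns of
weak compactness that an inner model can induce on the strong limit
cardinals. We also show that GCH cannot always be required of the model, and
that all proper inner models of $\los$ may have an $\omega$-Erd\H{o}s cardinal
while $\los$ has none.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large cardinals that no inner model can avoid. We work
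in G\"odel--Bernays set theory with global choice, and an inner model is a
transitive class model of ZFC containing all ordinals. If $V=\los$, everything
can be read in ZFC, with definable classes.

\begin{definition}
Let $X$ be a class of nonzero ordinals.
\begin{itemize}
\item[1.] A \emph{list} on $X$ is a sequence $\langle a_\alpha:\alpha\in
X\rangle$ with $a_\alpha:\alpha\to\omega$. It is \emph{incoherent} if
$a_\alpha\neq a_\beta\res\alpha$ for all $\alpha<\beta$ in $X$.
\item[2.] Let $\delta$ be a regular uncountable cardinal or $\On$. The class
$X$ is \emph{subtle in $\delta$} if there is no club $C\subseteq\delta$ such
that $X\cap C$ carries an incoherent list. We call $\delta$ \emph{subtle} if
$\delta\setminus\{0\}$ is subtle in $\delta$.
\item[3.] An inner model is \emph{locally generic} if each of its elements
lies in a set generic extension of $L$. Such a model does not contain $\zs$.
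\end{itemize}
\end{definition}

This is the usual notion of subtlety, due to Jensen and Kunen: when
$\alpha=\omega\cdot\alpha$, we can code $a_\alpha$ by the subset
$\{\omega\cdot\nu+a_\alpha(\nu):\nu<\alpha\}$ of $\alpha$.

Mahloness passes down to every inner model. Weak compactness, which by a
theorem of Keisler amounts to the existence of transitive elementary end
extensions of all the structures $(V_\kappa,\in,S)$, does not
\cite{Ku78}. In the presence of $\zs$ it can be destroyed at any given
cardinal.

\begin{theorem}[Leshem \cite{Le01}]
If $\zs$ exists and $\kappa$ is an uncountable cardinal, then there is an inner
model in which $(V_\kappa,\in)$ has no elementary end extension.
\end{theorem}

Leshem asked whether a proper inner model of $\los$ can have no weakly compact
cardinals at all, and whether it can have no $\kappa$ with
$\kappa\to(\omega)^{<\omega}$. He pointed out that a subtle cardinal in $\los$
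rules out the first possibility. By Silver \cite{Si70}, a cardinal of $\los$
with $\kappa\to(\omega)^{<\omega}$ rules out the second. That both
possibilities are consistent follows from the next result.

\begin{theorem}[Friedman \cite{Fr02}]
If $\zs$ exists, then every inner model of GCH which omits $\zs$ has Mahlo
cardinals of high order. Without further assumptions, such a model need not
have a cardinal $\kappa$ which is $\kappa$-Mahlo.
\end{theorem}

An inner model with no $\kappa$-Mahlo $\kappa$ can only exist if the universe
has no such cardinal. So this leaves open what happens when the universe has
cardinals of intermediate size, for instance weakly compact ones. Cheng,
Friedman and Hamkins \cite{CFH} showed that one can \emph{force} $\mathrm{HOD}$
to have no weakly compact cardinals while preserving those of the universe. In
Leshem's problem, however, the universe is given. We show that his obstruction,
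together with its class version, is the only one.

\begin{theorem}\label{main}
Assume that $\zs$ exists. The following are equivalent.
\begin{itemize}
\item[1.] There is no subtle cardinal and $\On$ is not subtle.
\item[2.] Some inner model has no weakly compact cardinal.
\item[3.] Some locally generic inner model has no weakly compact cardinal.
\end{itemize}
\end{theorem}

For example, suppose that there is a subtle cardinal. Below the least one, take
an inaccessible limit $\gamma$ of totally indescribable cardinals. Then
$V_\gamma$ has a proper class of totally indescribable cardinals, and it has an
inner model with no weakly compact cardinal.

The proof also gives complete control over individual strong limit cardinals.

\begin{theorem}\label{pattern}
Assume that $\zs$ exists, and let $X$ be a class of uncountable strong limit
cardinals. The following are equivalent.
\begin{itemize}
\item[1.] $X$ is not subtle in any regular uncountable cardinal, nor in $\On$.
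\item[2.] There is an inner model in which no member of $X$ is weakly compact.
\item[3.] There is a locally generic inner model $M$ such that, for every
uncountable strong limit cardinal $\kappa$ of $V$,
\[
M\models\text{``$\kappa$ is weakly compact''}\iff\kappa\notin X.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume that $\zs$ exists.
\begin{itemize}
\item[1.] If every inner model has a weakly compact cardinal, then every inner
model has a totally indescribable cardinal.
\item[2.] An inaccessible $\delta$ is subtle if and only if, for every inner
model $M$, the weakly compact cardinals of $M$ form a stationary subset of
$\delta$ in $V$.
\end{itemize}
\end{corollary}

The second item is an analogue, for inner models, of the characterizations of
subtlety by weak compactness cardinals of abstract logics in \cite{BDGM} and
\cite{Lu24}.

In Section 3 we show that the situation for Leshem's second question is
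different: Silver's obstruction is not the only one. We also show that GCH
cannot be added to item 3 of Theorem \ref{main}.

\section{Main Theorem}

We assume from now on that $\zs$ exists. Our model will be generic over $L$ for
an iteration which adds non-reflecting stationary sets to inaccessible
cardinals. The work lies in finding the generic in $V$. We build it along the
Silver indiscernibles, by the method of Solovay (see \cite{St88}) that is also
used in \cite{Le01}.

At a limit of indiscernibles, a Cohen generic is obtained as a union of Cohen
generics for smaller indiscernibles, and these must belong to the model. On the
other hand, as in Kunen's argument \cite{Ku78}, weak compactness is destroyed
by admitting only a part of a Cohen generic. So at each stage one Cohen generic
has to stay out of the model, while the initial segments of all the later ones
have to get in. An incoherent list allows us to arrange the generics on a tree
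so that these demands never conflict. The levels of the tree are large, and
Lemma \ref{blocks} will let us put a whole level into a single generic
extension. Generics for adding many Cohen subsets were obtained from $\zs$
earlier by Friedman and Ondrejovi\v{c} \cite{FO08}.

We begin with some facts about lists, which are essentially folklore.

\begin{lemma}\label{lists}
\begin{itemize}
\item[1.] If finitely many classes carry incoherent lists, so does their union.
\item[2.] The class of nonzero ordinals which are not inaccessible carries an
incoherent list.
\item[3.] A class $X$ carries an incoherent list if and only if it is not
subtle in any regular uncountable cardinal, nor in $\On$.
\item[4.] For every inner model $M$, the class of nonzero ordinals which are
not totally indescribable in $M$ carries an incoherent list.
\end{itemize}
\end{lemma}

\begin{proof}
Finitely many functions into $\omega$ can be merged into one. So an entry
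$a_\alpha$ may \emph{record} finitely many natural numbers (as constant
functions), ordinals below $\alpha$ and subsets of $\alpha$ (as characteristic
functions). If $a_\alpha=a_\beta\res\alpha$, then the recorded numbers and
ordinals agree, and each set recorded for $\alpha$ is the trace on $\alpha$ of
the corresponding set for $\beta$. For item 1, record which of the classes is
being used.

For item 2, give the ordinals $\alpha\le\omega$ distinct constant functions. If
$\alpha>\omega$ is not a strong limit cardinal, let $\gamma<\alpha$ be least
with $\alpha\le2^{|\gamma|}$. Record $\gamma$ and the image of $\alpha$ under a
fixed injection of $2^{|\gamma|}+1$ into $\mathcal P(\gamma)$. If $\alpha$ is a
singular strong limit cardinal, record $\cf(\alpha)$ and a cofinal subset of
$\alpha$ of that order type. Each of these three lists is incoherent.

One direction of item 3 is trivial. For the other, we show by induction on
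$\delta\le\On$ that $X\cap\delta$ carries an incoherent list. Successor steps
follow from item 1, and the case $\delta=\omega$ from item 2. For a larger limit
$\delta$, there is a club $C\subseteq\delta$ such that $X\cap C$ carries an
incoherent list. If $\delta$ is regular or $\On$, this is the hypothesis. If
$\delta$ is singular, take $C$ of order type $\cf(\delta)$ with
$\min C>\cf(\delta)$, and record the position of $\alpha$ in $C$. For
$\alpha\in(X\cap\delta)\setminus C$, record $\gamma=\sup(C\cap\alpha)<\alpha$
together with the entry of $\alpha$ in a fixed incoherent list on
$X\cap\min(C\setminus(\gamma+1))$. Now apply item 1.

For item 4 it is enough to treat the inaccessible cardinals $\alpha$ of $V$. Fix
a bijection $b:\On\to V$ with $b[\alpha]=V_\alpha$ for all such $\alpha$. If
$\alpha$ is not totally indescribable in $M$, choose a sentence
$\varphi_\alpha$ of finite order and $A_\alpha\in M$ such that, in $M$,
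$\varphi_\alpha$ holds in $(V_\alpha,\in,A_\alpha)$ and reflects to no smaller
ordinal. Record $\varphi_\alpha$ and $b^{-1}[A_\alpha]$. If
$a_\alpha=a_\beta\res\alpha$ with $\alpha<\beta$, then $\varphi_\beta$ reflects
to $\alpha$, a contradiction.
\end{proof}

Let $I=\{i_\gamma:\gamma\in\On\}$ be the class of Silver indiscernibles, and
write $i^*$ for the next indiscernible after $i$. We use the following standard
facts (see \cite{Ka}).
\begin{itemize}
\item[(I1)] $I$ is a club of $L$-inaccessibles, $|i_\gamma|=|\gamma|+\aleph_0$,
and $\mathcal P(L_{i_0})\cap L$ is countable.
\item[(I2)] For $i\in I$ we have
$\mathcal P(L_{i^*})\cap L=\bigcup_{n<\omega}\cD_n$, where $\cD_n\in L$ and
$|\cD_n|^L\le i$.
\item[(I3)] Every indiscernible is the critical point of an elementary
$j:L\to L$. If $\lambda$ is a limit point of $I$ and $x\in L$, then for all
large enough $\mu\in I\cap\lambda$ there is an elementary $j:L\to L$ with
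critical point $\mu$, such that $j(\mu)=\lambda$ and $x$ is in the range of $j$.
\end{itemize}
For (I2), list the indiscernibles above $i$ as $u_0<u_1<\cdots$, and let
$\cD_n$ consist of the subsets of $L_{i^*}$ definable in $L_{u_{n+1}}$ from
$u_0,\dots,u_n$ and ordinals $\le i$. The embeddings in (I3) are obtained by
shifting a final segment of $I$.

\begin{lemma}\label{blocks}
Let $\lambda<\theta$ be indiscernibles such that $I\cap[\lambda,\theta)$ is
infinite. Call a set \emph{small} if it is in $L$ and has $L$-cardinality at
most $\lambda$. Then $\theta$ can be partitioned into exactly
$|I\cap[\lambda,\theta)|$ nonempty small sets, called \emph{blocks}, so that
every small subset of $\theta$ is covered by finitely many blocks.
\end{lemma}

\begin{proof}
By induction on $i\in I\cap[\lambda,\theta]$ we define a partition of $i$ with
the covering property, which includes the earlier partitions and has at most
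$|I\cap[\lambda,i)|+\aleph_0$ blocks. For $i=\lambda$ use one block. At a limit
point $i$ take the union. This works because $i$ is regular in $L$, so that its
small subsets are bounded.

Suppose that $i$ has been partitioned. With $\cD_n$ as in (I2), let $Z_n$ be the
union of all subsets of $i^*$ of $L$-cardinality at most $i$ that belong to
$\cD_0\cup\dots\cup\cD_n$. Then $Z_n\in L$, $|Z_n|^L\le i$, and every small
subset of $i^*$ is included in some $Z_n$. The interval $[i,i^*)$ is the disjoint
union of the sets $Z_n\setminus(i\cup\bigcup_{m<n}Z_m)$. Each of these has an
injection into $i$ which lies in $L$. Partition it by pulling back the blocks of
$i$ and discarding the empty pieces. A small subset of $i^*$ meets only finitely
many of these sets, so it is covered by finitely many blocks.

Finally, a small set contains only finitely many indiscernibles above $\lambda$,
since the supremum of an $\omega$-sequence of them is regular in $L$. Hence there
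are at least $|I\cap[\lambda,\theta)|$ blocks.
\end{proof}

We now describe one step of the iteration. Work in any model in which $\alpha$
is inaccessible. Let $\mC_\alpha$ be the Cohen forcing $\alpha^{<\alpha}$. Let
$\Add(\alpha,Z)$ consist of the partial functions from $Z\times\alpha$ to
$\alpha$ of size less than $\alpha$. Let $\mN_\alpha$ consist of the functions
$r:\gamma\to2$, $\gamma<\alpha$, such that $r^{-1}\{1\}\cap\delta$ is
nonstationary in $\delta$ whenever $\delta\le\gamma$ has uncountable cofinality.
All three are ordered by extension. For $\theta\ge\alpha$ put
\begin{equation}
\mQ(\alpha,\theta,0)=\Add(\alpha,\theta),\qquad
\mQ(\alpha,\theta,1)=\Add(\alpha,\theta)\times\mN_\alpha .
\end{equation}
For a condition $q$, let $q^+$ result from appending $0$ to its
$\mN_\alpha$-part, if it has one, and let $q^+=q$ otherwise. A descending
sequence of conditions is \emph{careful} if $q_{\nu+1}\le q_\nu^+$ for all $\nu$
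and coordinatewise unions are taken at limits.

\begin{lemma}\label{step}
\begin{itemize}
\item[1.] The union of a careful sequence of length less than $\alpha$ is a
condition. Hence $\mQ(\alpha,\theta,\eps)$ adds no sequences of ordinals of
length less than $\alpha$. It is also $\alpha^+$-c.c.
\item[2.] There is a map $\pi:\mC_\alpha\to\mN_\alpha$ which sends generics to
generics. This remains so over any extension with the same bounded subsets of
$\alpha$.
\item[3.] $\mQ(\alpha,\theta,1)$ adds a stationary subset of $\alpha$ which does
not reflect.
\end{itemize}
\end{lemma}

\begin{proof}
For a careful sequence of limit length, the lengths of the $\mN_\alpha$-parts
form a club in their supremum, and the union takes the value $0$ on this club.
So the union is a condition. The chain condition follows from
$\alpha^{<\alpha}=\alpha$ by a $\Delta$-system argument.

For item 2, enumerate $\mN_\alpha$ as $\langle e_\nu:\nu<\alpha\rangle$. Put
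$\pi(\emptyset)=\emptyset$ and take unions at limits. Let $\pi(s\cat\nu)=e_\nu$
if $e_\nu$ extends $\pi(s)\cat0$, and let $\pi(s\cat\nu)=\pi(s)\cat0$ otherwise.
By item 1 this is well defined. Every extension of $\pi(s)\cat0$ is $\pi(s')$
for some $s'\supseteq s$, so preimages of dense sets are dense.

For item 3, work in the extension by $\Add(\alpha,\theta)$, where $\mN_\alpha$
is unchanged. Given $r_0$ and a name $\dot C$ for a club, choose $r_{n+1}\le r_n$
which forces into $\dot C$ an ordinal between the lengths of $r_n$ and
$r_{n+1}$. The union $r$ is a condition, since its length has cofinality
$\omega$. Then $r\cat1$ forces that the generic set meets $\dot C$. The generic
set does not reflect, by the definition of $\mN_\alpha$.
\end{proof}

In the iteration, the generic decides how many Cohen subsets are added at each
stage. It is a variant of Woodin's fast function forcing and of the lottery
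preparation \cite{Ha00}. Fix a nonempty $E\subseteq\{0,1\}$. Until the end of
Lemma \ref{tail} we work in $L$.

\begin{definition}
We define $\mP_\lambda$ by recursion on the inaccessible cardinals $\lambda$. A
condition is a function $p$ such that:
\begin{itemize}
\item[1.] $\dom p$ is a set of inaccessibles below $\lambda$, and
$\dom p\cap\gamma$ is bounded in $\gamma$ for every inaccessible
$\gamma\le\lambda$.
\item[2.] $p(\alpha)=(\theta^p_\alpha,\eps^p_\alpha,\dot q^p_\alpha)$, where
$\alpha\le\theta^p_\alpha<\lambda$, $\eps^p_\alpha\in E$, and $\dot q^p_\alpha$
is a nice $\mP_\alpha$-name for an element of
$\mQ(\alpha,\theta^p_\alpha,\eps^p_\alpha)$.
\item[3.] $\theta^p_\alpha<\beta$ whenever $\alpha<\beta$ are in $\dom p$.
\end{itemize}
Note that $p\res\alpha\in\mP_\alpha$ for $\alpha\in\dom p$. We call
$\theta^p_\alpha$ and $\eps^p_\alpha$ the \emph{parameters} of $p$ at $\alpha$.
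Put $p'\le p$ if $\dom p\subseteq\dom p'$ and, for every $\alpha\in\dom p$, the
parameters at $\alpha$ agree and
$p'\res\alpha\Vdash_{\mP_\alpha}\dot q^{p'}_\alpha\le\dot q^p_\alpha$.
\end{definition}

The definition presupposes that $\mP_\alpha$ keeps $\alpha$ inaccessible, which
we verify inductively below. We have $\mP_\lambda\subseteq L_\lambda$, and
$\mP_\mu$ is a suborder of $\mP_\lambda$ for $\mu<\lambda$.

Fix an inaccessible $\alpha<\lambda$ and parameters $\theta,\eps$, and let $\rho$
be the least inaccessible above $\theta$. Every $p\in\mP_\lambda$ with these
parameters at $\alpha$ is the union of its \emph{head} $p\res(\alpha+1)$ and its
\emph{tail} $p\res(\alpha,\lambda)$. The heads form a forcing
\begin{equation}
\mH(\alpha,\theta,\eps)\simeq\mP_\alpha*\dot\mQ(\alpha,\theta,\eps)
\end{equation}
of size less than $\rho$, which does not depend on $\lambda$. The union of any
head and any tail is a condition, and taking heads is a projection. For tails,
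write $t'\le^*t$ if $\dom t\subseteq\dom t'$ and, for every $\beta\in\dom t$, the
parameters at $\beta$ agree and
$\Vdash_{\mP_\beta}\dot q^{t'}_\beta\le\dot q^t_\beta$. If $h'\le h$ and
$t'\le^*t$, then $h'\cup t'\le h\cup t$.

\begin{lemma}\label{tail}
With this notation:
\begin{itemize}
\item[1.] Let $t$ be a tail and $\cD$ a family of fewer than $\rho$ dense open
subsets of $\mP_\lambda$. There is $t'\le^*t$ such that
$\{h:h\cup t'\in D\}$ is dense in $\mH(\alpha,\theta,\eps)$ for every $D\in\cD$.
\item[2.] Let $G$ be $\mP_\lambda$-generic with parameters $\theta,\eps$ at
$\alpha$, and let $H$ be the induced generic for $\mH(\alpha,\theta,\eps)$. Then
every sequence of ordinals of length less than $\rho$ in $L[G]$ lies in $L[H]$.
\end{itemize}
Moreover, $\mP_\lambda$ forces that $\lambda$ is inaccessible.
\end{lemma}

\begin{proof}
We argue by induction on $\lambda$. For item 1, list
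$\cD\times\mH(\alpha,\theta,\eps)$ as
$\langle(D_\nu,h_\nu):\nu<\delta\rangle$ with $\delta<\rho$. We build a
$\le^*$-descending sequence $\langle t_\nu:\nu\le\delta\rangle$ with $t_0=t$.

Given $t_\nu$, obtain $t_\nu^+$ by replacing each name $\dot q$ in $t_\nu$ with a
name for $\dot q^+$. Choose $h\cup u\in D_\nu$ below $h_\nu\cup t_\nu^+$. Let
$t_{\nu+1}$ have the domain and the parameters of $u$. Its name at $\beta$
denotes $\dot q^u_\beta$ if $(h\cup u)\res\beta$ belongs to the
$\mP_\beta$-generic. Otherwise it denotes the condition named by $t_\nu^+$ at
$\beta$, or the trivial condition if $\beta\notin\dom t_\nu$. Then
$t_{\nu+1}\le^*t_\nu^+$. By induction on $\beta$ we get
$h\cup t_{\nu+1}\le h\cup u$, so $h\cup t_{\nu+1}\in D_\nu$.

At a limit, take the union of the domains. Every inaccessible above $\theta$ is
greater than $\delta$, so this union satisfies the support requirement. At each
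$\beta$ in it, the names chosen since $\beta$ entered the domain are forced to
form a careful sequence of length less than $\beta$. Take a name for its union.
The tail $t'=t_\delta$ is as required.

For item 2, apply item 1 to the dense sets which decide the values of a name for
the sequence. By density, $G$ contains a condition whose tail $t'$ is as in
item 1. The sequence can then be computed from $H$ and $t'$.

It remains to see that $\lambda$ stays inaccessible. Suppose first that the
inaccessibles are unbounded in $\lambda$, and let $\nu<\lambda$. It is dense to
have some $\beta>\nu$ in the domain. By item 2, all $\nu$-sequences of ordinals
then lie in an extension by a forcing of size less than $\lambda$, which
suffices. Suppose next that the inaccessibles below $\lambda$ are all less than
$\nu<\lambda$. A condition $p$ with some $\theta^p_\beta\ge\nu$ has only heads as
extensions, and there are fewer than $\lambda$ of these. There are also fewer
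than $\lambda$ conditions with all $\theta^p_\beta<\nu$. So densely many
conditions have fewer than $\lambda$ extensions.
\end{proof}

We return to $V$. Let $Y$ be a class of nonzero ordinals with an incoherent list
$\langle a_\xi:\xi\in Y\rangle$. We may assume that no $a_\xi$ takes the value
$0$. For $\xi\ge1$ define
\begin{equation}
W_\xi=\{s\in{}^\xi\omega: s\res\eta\neq a_\eta\text{ for all }
\eta\in Y\cap\xi\}.
\end{equation}
If $\xi\in Y$, then $a_\xi\in W_\xi$. This is our only use of incoherence. In
this case put $W^-_\xi=W_\xi\setminus\{a_\xi\}$ and $\eps_\xi=1$. If
$\xi\notin Y$, put $W_\xi^-=W_\xi$ and $\eps_\xi=0$. Each $W_\xi^-$ is infinite,
and
\begin{equation}\label{tree}
s\res\eta\in W_\eta^-\quad\text{whenever } s\in W_\xi\text{ and }1\le\eta<\xi.
\end{equation}
Also $W_{\xi+1}=\{s\cat n:s\in W_\xi^-,\ n<\omega\}$. We use the iteration
defined from $E=\{\eps_\xi:\xi\ge1\}$.

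Next define indiscernibles $\lambda_\xi<\theta_\xi$ for $\xi\ge1$. Let
$\lambda_1=i_0$. Choose $\theta_\xi\in I$ so that $I\cap[\lambda_\xi,\theta_\xi)$
has order type $|W_\xi^-|$. Let $\lambda_{\xi+1}=\theta_\xi^*$, and take suprema
at limits. By induction $|\theta_\xi|\le2^{|\xi|+\aleph_0}$, and therefore
\begin{equation}\label{fixed}
\lambda_\kappa=\kappa\quad\text{for every uncountable strong limit cardinal }
\kappa.
\end{equation}

\begin{proposition}\label{generic}
There are filters $G_\xi$ and $H_\xi$, for $\xi\ge1$, such that:
\begin{itemize}
\item[1.] $G_\xi$ is $\mP_{\lambda_\xi}$-generic over $L$.
\item[2.] $H_\xi$ is $\mH(\lambda_\xi,\theta_\xi,\eps_\xi)$-generic over $L$,
and its first factor is $G_\xi$.
\item[3.] $H_\eta\subseteq G_\xi$ for $\eta<\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Note that item 3 gives $G_\eta\subseteq G_\xi$. It also shows that $H_\eta$ is
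the generic induced by $G_\xi$, so $H_\eta\in L[G_\xi]$. Along with the filters
we build functions $c_s:\lambda_\xi\to\lambda_\xi$, for $s\in W_\xi$, such that:
\begin{itemize}
\item[(a)] $c_{s\res\eta}\subseteq c_s$ for $1\le\eta<\xi$.
\item[(b)] For distinct $s_1,\dots,s_n\in W_\xi$, the tuple
$(c_{s_1},\dots,c_{s_n})$ is generic over $L[G_\xi]$ for the forcing
$(\mC_{\lambda_\xi})^n$ of that model.
\item[(c)] $c_s\in L[H_\xi]$ for $s\in W_\xi^-$.
\end{itemize}
At each stage we first obtain $G_\xi$ and the functions $c_s$, and then $H_\xi$.

\medskip\noindent
\underline{$\xi=1$.}
By (I1), only countably many dense sets have to be met. Choose $G_1$, and then
countably many mutually generic Cohen functions over $L[G_1]$.

\medskip\noindent
\underline{From $\xi$ to $\xi+1$.}
Write $\lambda=\lambda_\xi$, $\theta=\theta_\xi$ and $\lambda'=\theta^*$. By
(I2), the dense open subsets of $\mP_{\lambda'}$ in $L$ fall into countably many
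families, each of which is in $L$ and has size at most $\theta$ there. Apply
Lemma \ref{tail}(1) to these families in turn. This gives tails
$t_0\ge^*t_1\ge^*\cdots$ such that, for each dense open $D\in L$, the set
$\{h:h\cup t_n\in D\}$ is dense in $\mH(\lambda,\theta,\eps_\xi)$ for some $n$.
This set is in $L$, so $H_\xi$ meets it. Hence the conditions $h\cup t_n$, with
$h\in H_\xi$ and $n<\omega$, generate a generic filter
$G_{\xi+1}\supseteq H_\xi$.

In $L[G_{\xi+1}]$ the cardinal $\lambda'$ is inaccessible. So in this model we
can list all functions from $\lambda$ to $\lambda$ as
$\langle f_\nu:\nu<\mu\rangle$, with $\mu<\lambda'$ and each function occurring
infinitely often. Consider the full product of $\mu$ copies of $\mC_{\lambda'}$
in $L[G_{\xi+1}]$. It is $\lambda'$-closed and has size $\lambda'$. Applying (I2)
to nice names, we see that its dense subsets fall into countably many families,
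each of which is in $L[G_{\xi+1}]$ and has size at most $\theta$ there. By
closure, one condition can meet all the dense open sets in one family. So in
$\omega$ steps we obtain a generic $\langle d_\nu:\nu<\mu\rangle$ with
$f_\nu\subseteq d_\nu$ for all $\nu$.

By (b) and (c), the functions $c_s$ with $s\in W_\xi^-$ are distinct and occur
among the $f_\nu$. For each such $s$ and each $n<\omega$, choose a different
$\nu$ with $f_\nu=c_s$, and put $c_{s\cat n}=d_\nu$. Then (a) and (b) hold at
$\xi+1$.

\medskip\noindent
\underline{$\xi$ a limit.}
Write $\lambda=\lambda_\xi$ and put
\begin{equation}
G_\xi=\bigcup_{1\le\eta<\xi}G_\eta,\qquad
c_s=\bigcup_{1\le\eta<\xi}c_{s\res\eta}.
\end{equation}
A weakening in $\mP_\lambda$ of a member of $\mP_{\lambda_\eta}$ is again in
$\mP_{\lambda_\eta}$, so $G_\xi$ is a filter. Let $D\in L$ be dense in
$\mP_\lambda$. By (I3) there are $\eta<\xi$ and $j:L\to L$, with critical point
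$\mu=\lambda_\eta$, such that $j(\mu)=\lambda$ and $D=j(\bar D)$ for some
$\bar D$. Then $\bar D$ is dense in $\mP_\mu$. Take $p\in G_\eta\cap\bar D$. Since
$p\in L_\mu$, we have $p=j(p)\in D$. So $G_\xi$ is generic.

By (\ref{tree}) and (c), all proper initial segments of each $c_s$ lie in
$L[G_\xi]$. To check (b), let $s_1,\dots,s_n\in W_\xi$ be distinct, and let
$D\in L[G_\xi]$ be dense in $(\mC_\lambda)^n$. Choose $\eta$, $\mu$ and $j$ as
before, so that a name for $D$ is in the range of $j$ and the $s_k\res\eta$ are
distinct. As $j[G_\eta]=G_\eta\subseteq G_\xi$, the embedding lifts to
\begin{equation}
j:L[G_\eta]\to L[G_\xi].
\end{equation}
Now $D=j(\bar D)$ for a dense $\bar D\subseteq(\mC_\mu)^n$ in $L[G_\eta]$. By (b)
at stage $\eta$, there is $(r_1,\dots,r_n)\in\bar D$ with
$r_k\subseteq c_{s_k\res\eta}$ for all $k$. This tuple is fixed by $j$, so it
belongs to $D$.

\medskip\noindent
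\underline{The filter $H_\xi$.}
Write $\lambda=\lambda_\xi$ and $\theta=\theta_\xi$. By Lemma \ref{blocks} and
the choice of $\theta$, we can partition $\theta$ into blocks
$\langle B_s:s\in W_\xi^-\rangle$. Choose bijections
$b_s:B_s\times\lambda\to\lambda$, each in $L$, and let
\begin{equation}
k=\bigcup_{s\in W_\xi^-}c_s\circ b_s:\theta\times\lambda\to\lambda.
\end{equation}
If $\xi\in Y$, let $S$ be the image of $c_{a_\xi}$ under the map $\pi$ of
Lemma \ref{step}, computed in $L[G_\xi]$. If $\xi\notin Y$, omit $S$ and
$\mN_\lambda$ from what follows. By (b), whenever $B$ is a finite union of
blocks, the pair $(k\res(B\times\lambda),S)$ is generic for
$\Add(\lambda,B)\times\mN_\lambda$ over $L[G_\xi]$.

Let $K$ be the filter of all conditions in the forcing
$\mQ(\lambda,\theta,\eps_\xi)$ of $L[G_\xi]$ which agree with $(k,S)$. Let
$A\in L[G_\xi]$ be a maximal antichain of this forcing. It has size at most
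$\lambda$, so it involves at most $\lambda$ coordinates in $\theta$. Since
$|\mP_\lambda|^L\le\lambda$, these coordinates are covered by a small set, and
hence by a finite union $B$ of blocks. So $A$ is a maximal antichain of
$\Add(\lambda,B)\times\mN_\lambda$, and $K$ meets it.

Thus $K$ is generic, and we put $H_\xi=G_\xi*K$. Since $k\in L[H_\xi]$ and each
$b_s$ is in $L$, clause (c) holds.
\end{proof}

The model we want is
\begin{equation}
M=\bigcup_{\xi\ge1}L[G_\xi].
\end{equation}
By Lemma \ref{tail}(2), every subset of $\lambda_\xi$ in $M$ lies in $L[H_\xi]$.
By Lemma \ref{step}(1) it follows that
$M\cap V_{\lambda_\xi}=L[G_\xi]\cap V_{\lambda_\xi}$. So $M$ is an increasing
union of inner models whose rank initial segments stabilize. It is therefore
almost universal and closed under the G\"odel operations, and each of its sets
is well-orderable in it. Hence $M$ is an inner model. It is clearly locally
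generic.

\begin{proposition}\label{model}
An uncountable strong limit cardinal is weakly compact in $M$ if and only if it
is not in $Y$. If $Y$ is the class of all nonzero ordinals, then $M$ has no
weakly compact cardinal.
\end{proposition}

\begin{proof}
In view of (\ref{fixed}), this follows from the next three claims.

\begin{claim}\label{kill}
If $\alpha\in\dom p$ and $\eps^p_\alpha=1$ for some $p\in G_\xi$, then $\alpha$
is not weakly compact in $M$. In particular this applies to $\lambda_\eta$ for
every $\eta\in Y$.
\end{claim}

\begin{proof}
By Lemma \ref{step}(3), the extension by $\mH(\alpha,\theta_\alpha^p,1)$ has a
non-reflecting stationary subset of $\alpha$. By Lemma \ref{tail}(2), $M$ has the
same subsets of $\alpha$ as this extension. So the set is stationary and
non-reflecting in $M$.
\end{proof}

\begin{claim}
If $E=\{1\}$, then $M$ has no weakly compact cardinal.
\end{claim}

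\begin{proof}
Let $\alpha$ be inaccessible in $M$, and hence in $L$. Take $\xi$ with
$\lambda_\xi>\alpha$. Suppose that $p\in\mP_{\lambda_\xi}$, that
$\alpha\notin\dom p$, and that $\theta^p_\beta<\alpha$ for all
$\beta\in\dom p\cap\alpha$. Then $p$ can be extended by adding $\alpha$ to its
domain, with parameters $\alpha$ and $1$. So by genericity there is $p\in G_\xi$
such that either $\alpha\in\dom p$, or $\beta<\alpha\le\theta^p_\beta$ for some
$\beta\in\dom p$. The second alternative would give $2^\beta\ge\alpha$ in $M$.
So the first holds, and Claim \ref{kill} applies.
\end{proof}

\begin{claim}
If $\xi\notin Y$, then $\lambda=\lambda_\xi$ is weakly compact in $M$.
\end{claim}

\begin{proof}
We have seen that $\lambda$ is inaccessible in $M$. Let $T\in M$ be a
$\lambda$-tree on $\lambda$. Then $T\in L[H_\xi]=L[G_\xi][k]$. By the chain
condition, $T\in L[G_\xi][k\res(Z\times\lambda)]$ for some $Z\in L$ of
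$L$-cardinality $\lambda$. After reindexing by a bijection in $L$, we have
$T\in L[G_\xi][\bar k]\subseteq M$, where $\bar k$ is
$\Add(\lambda,\lambda)$-generic. Since $0\in E$, we can view
$\bar H=G_\xi*\bar k$ as a generic for $\mH(\lambda,\lambda,0)$.

Let $j:L\to L$ have critical point $\lambda$, and put $\lambda'=j(\lambda)$. In a
generic extension of $V$, choose $G'\supseteq\bar H$ which is
$\mP_{\lambda'}$-generic over $L$. Then choose $k'\supseteq\bar k$ which is
$\Add(\lambda',\lambda')$-generic over $L[G']$. The embedding lifts to
\[
j:L[G_\xi][\bar k]\to L[G'][k'].
\]
A node on level $\lambda$ of $j(T)$ determines a cofinal branch through $T$. This
branch is a $\lambda$-sequence of ordinals, so by Lemmas \ref{step}(1) and
\ref{tail}(2) it lies in $L[\bar H]\subseteq M$.
\end{proof}

This proves Proposition \ref{model}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pattern}]
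For Theorem \ref{main}, let $Y$ be the class of all nonzero ordinals. For
Theorem \ref{pattern}, let $Y=X$. In both cases, item 1 is equivalent to the
existence of an incoherent list on $Y$, by Lemma \ref{lists}(3). Given such a
list, Proposition \ref{model} yields item 3, and item 3 trivially implies item 2.
Item 2 yields such a list by Lemma \ref{lists}(4), since totally indescribable
cardinals are weakly compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If some inner model has no totally indescribable cardinal, then the nonzero
ordinals carry an incoherent list by Lemma \ref{lists}(4). So Theorem \ref{main}
gives an inner model with no weakly compact cardinal. This proves item 1.

If $\delta$ is subtle, then by Lemma \ref{lists}(4) every club in $\delta$
contains a weakly compact cardinal of any given inner model. If $\delta$ is not
subtle, then some club $C\subseteq\delta$ of uncountable strong limit cardinals
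carries an incoherent list. Apply Theorem \ref{pattern} with $X=C$.
\end{proof}

\section{Erd\H{o}s cardinals and GCH in inner models}

The model of Theorem \ref{main} has no $\kappa$ with
$\kappa\to(\omega)^{<\omega}$. So both of Leshem's questions have a positive
answer whenever item 1 of that theorem holds. One might guess that for the second
question it is enough that $V$ has no $\kappa$ with
$\kappa\to(\omega)^{<\omega}$. This guess is wrong.

If $F:[\lambda]^{<\omega}\to2$ has no infinite homogeneous set, then its finite
homogeneous sets form a well-founded tree under end extension. We call the rank
of this tree the \emph{rank} of $F$. Say that an inaccessible $\lambda$ is
\emph{nearly Erd\H{o}s} if every such $F$ has rank at least $\lambda^{+L}$.

\begin{lemma}\label{erdos}
If $\lambda$ is nearly Erd\H{o}s, then $\lambda\to(\omega)^{<\omega}$ holds in
every inner model which omits $\zs$. If $\kappa$ is the least cardinal with
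$\kappa\to(\omega)^{<\omega}$, then there is a nearly Erd\H{o}s cardinal below
$\kappa$.
\end{lemma}

\begin{proof}
Let $M$ omit $\zs$. We first recall why $\lambda^{+M}=\lambda^{+L}$; this is
Beller's argument, as used in \cite{Le01}. If the equality failed, the covering
theorem in $M$ would give $\cf^M(\lambda^{+L})=\lambda$. But $\lambda$ is regular
in $V$, while $\cf^V(\lambda^{+L})=\omega$ by the argument for (I2). Now a
coloring in $M$ with no infinite homogeneous set in $M$ has none in $V$, and its
rank is less than $\lambda^{+M}$. So there is no such coloring.

For the second statement we use the following standard fact (see \cite{Ba77},
\cite{DJK}). The cardinal $\kappa$ is inaccessible, and every structure
$(V_\kappa,\in,B)$ has \emph{good} indiscernibles $\gamma_0<\gamma_1<\cdots$.
This means that for each $m$, the ordinals $\gamma_n$ with $n\ge m$ are
indiscernible over parameters below $\gamma_m$.

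Suppose that no $\lambda<\kappa$ is nearly Erd\H{o}s. For each inaccessible
$\lambda<\kappa$ choose a coloring $F_\lambda$ of rank less than $\lambda^{+L}$.
Choose also a well-ordering ${\prec_\lambda}\in L$ of $\lambda$, and a map
$g_\lambda$ from the finite $F_\lambda$-homogeneous sets to $\lambda$ such that
$g_\lambda(\tau)\prec_\lambda g_\lambda(\sigma)$ whenever $\tau$ properly end
extends $\sigma$. Write
\[
{\prec_\lambda}=t_\lambda(\bar\imath_\lambda,\lambda,\bar u),
\]
where $t_\lambda$ is a Skolem term of $L$, $\bar\imath_\lambda$ is a tuple from
$I\cap\lambda$, and $\bar u$ lists the first few Silver indiscernibles above
$\kappa$. Let $B$ code the map
$\lambda\mapsto(F_\lambda,g_\lambda,t_\lambda,\bar\imath_\lambda)$ and the list
of Lemma \ref{lists}(2). Take good indiscernibles $\gamma_n$ for
$(V_\kappa,\in,B)$.

The $\gamma_n$ are inaccessible, since otherwise their entries in the list would
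cohere. By goodness, $(t_{\gamma_n},\bar\imath_{\gamma_n})$ has a constant value
$(t,\bar\imath)$, and $g_{\gamma_m}\subseteq g_{\gamma_n}$ for $m<n$. As $\kappa$
and the $\gamma_n$ belong to $I$, the relation
${\prec}=t(\bar\imath,\kappa,\bar u)$ is a well-ordering of $\kappa$ whose
restriction to $\gamma_n$ is $\prec_{\gamma_n}$. The set
$\sigma_n=\{\gamma_0,\dots,\gamma_{n-1}\}$ is homogeneous for $F_{\gamma_m}$
whenever $m\ge n$. Hence, for all $n$,
\[
g_{\gamma_{n+1}}(\sigma_{n+1})\prec g_{\gamma_{n+1}}(\sigma_n)
=g_{\gamma_n}(\sigma_n).
\]
This is an infinite descending sequence in $\prec$, a contradiction.
\end{proof}

Suppose now that $V=\los$ and that $\kappa$ is as in the lemma. Then $V_\kappa$
is a model of $V=\los$ in which no cardinal satisfies
$\lambda\to(\omega)^{<\omega}$, although each of its proper inner models has such
a cardinal.

The model of Section 2 violates GCH, since it has $\theta_\xi$ many subsets of
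$\lambda_\xi$. In general a failure of GCH cannot be avoided. The Proper Forcing
Axiom implies that $\zs$ exists. It is also compatible with item 1 of
Theorem \ref{main}, as one sees by cutting the universe at the first
inaccessible.

\begin{lemma}
Assume PFA. Then every inner model of GCH which omits $\zs$ has a totally
indescribable cardinal below $\omega_2^V$.
\end{lemma}

\begin{proof}
Let $M$ be such a model and let $\delta=\omega_2^V$. By
\cite[Theorem 1(a)]{Fr02}, $i_{\omega_1\cdot\alpha}$ is a cardinal of $M$ for
every $\alpha>0$, where $\omega_1$ is computed in $M[\zs]$. So $\delta$ is a
limit cardinal in $M$, and by GCH it is inaccessible there.

If the conclusion fails, then Lemma \ref{lists}(4), applied inside $M$, gives an
incoherent list on $\delta\setminus\{0\}$ which belongs to $M$. Code its entries
as sets $d_\alpha\subseteq\alpha$ on the club of $\alpha=\omega\cdot\alpha$, and
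put $d_\alpha=\emptyset$ elsewhere. For each $\gamma<\delta$ the sets
$d_\alpha\cap\gamma$ lie in $M$, so there are at most $\aleph_1$ of them. PFA
implies the principle $\mathrm{ITP}(\omega_2,\omega_2)$ (see \cite{VW11},
\cite{We12}). This principle provides, for any such sequence, a set $d$ with
$d_\alpha=d\cap\alpha$ for stationarily many $\alpha$. That contradicts
incoherence.
\end{proof}

We have not been able to settle the following two points.

\medskip\noindent
{\bf Question:} Assume $V=\los$. If there is no nearly Erd\H{o}s cardinal, is
there a proper inner model in which no $\kappa$ satisfies
$\kappa\to(\omega)^{<\omega}$? If there is no subtle cardinal and $\On$ is not
subtle, is there a proper inner model of GCH with no weakly compact cardinal?

\end{document}
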